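\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bk}{\mathbf k}
\newcommand{\br}{\mathbf r}
\newcommand{\dl}{\delta u_\parallel}

\title{Exact laws and sign reversal for the skewness of longitudinal Lagrangian velocity increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The longitudinal Lagrangian increment $\dl(\tau)$ is the velocity change of a fluid particle during a time $\tau$, projected on its displacement. Simulations have suggested that it is negatively skewed at every $\tau$, with a third-order moment nearly linear in $\tau$. Two asymptotically exact laws are proved here for this moment. The first holds in any stationary isotropic flow with rapid Lagrangian decorrelation and diffusivity $D>0$. At large $\tau$, the moment is $-\frac25(\pi D\tau)^{-1/2}$ times the time integral of the correlation between the energy increment and the squared velocity increment. The skewness must therefore become \emph{positive} if large velocity changes go with energy losses. The second is derived from the Navier--Stokes equations, without closure or statistical hypothesis, for a family of two-dimensional three-component flows that are forced at large scale and carry a direct energy cascade. The moment is obtained in closed form at vanishing viscosity. It is negative and linear in $\tau$ at inertial time scales, and changes sign at the cascade time. The negative skewness of energy increments is derived for the same flows.
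\end{abstract}

\section{Introduction}

The Eulerian description of homogeneous and isotropic (HI) turbulence rests on Kolmogorov's 4/5 law,
\begin{equation}
\av{\delta u^{(E)}_\parallel(r)^3}=-\tfrac45\,\varepsilon r ,
\label{K41}
\end{equation}
which ties the skewness of spatial increments at inertial separations $r$ to the mean dissipation rate $\varepsilon$ \cite{frisch}. Along a particle trajectory, increments projected on a fixed axis are blind to the direction of time \cite{falk12}. L\'ev\^eque and Naso \cite{LN} proposed to project on the displacement instead. If $\bu(t)$ is the velocity of the particle, their longitudinal increment is
\begin{equation}
\dl(\tau)=\delta\bu\cdot\hat\by,\qquad \delta\bu=\bu(\tau)-\bu(0),\qquad \by=\int_0^\tau\bu(s)\,ds ,
\end{equation}
with $\hat\by=\by/|\by|$. From simulations up to $R_\lambda=280$ they inferred that
\begin{equation}
\av{\dl^3}<0\ \text{ for all }\tau,\qquad
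\av{\dl^3}\approx-\tfrac25\,\varepsilon u_{\rm rms}\tau\ \text{ at inertial }\tau ,
\label{LNlaw}
\end{equation}
and they noted that a derivation was missing. Xu \emph{et al.}\ \cite{xu} observed a related ``flight-crash'' asymmetry, $\av{W^3}<0$, for the energy increment $W(\tau)=\frac12|\bu(\tau)|^2-\frac12|\bu(0)|^2$.

Single-particle irreversibility has since been related to vortex stretching \cite{pumir}, described by multifractal models \cite{cencini} and detected in the duration of flights and crashes \cite{powdel}. These works rely on simulations or phenomenology. Analytical results concern pairs of particles \cite{FGV,drivas}, or the compressible Burgers equation, where particles fall into shocks \cite{grafke}. To our knowledge, no law for $\av{\dl^3}$ has been proved, and the sign of $\av{\dl^3}$ or $\av{W^3}$ has not been derived for an incompressible Navier--Stokes cascade. Both questions are addressed in the following.

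\section{New laws for the longitudinal increment}

The quantity that governs large time scales is
\begin{equation}
F(s)=\av{W(s)\,|\delta\bu(s)|^2}.
\end{equation}
It is odd under time reversal, and negative when large velocity changes go with energy losses. The first law requires three assumptions on the particle velocity in three dimensions.
\begin{itemize}
\item[(A1)] $\bu(t)$ is stationary, with zero mean and finite moments, and $\av{u_i(0)u_j(s)}=R(s)\delta_{ij}$. We write $R(0)=u_{\rm rms}^2$.
\item[(A2)] The mixing coefficient $\alpha(s)=\sup|P(E\cap E')-P(E)P(E')|$, where $E$ depends on times $\le0$ and $E'$ on times $\ge s$, decays faster than any power of $s$.
\item[(A3)] The diffusivity $D=\int_0^\infty R(s)\,ds$ is positive.
\end{itemize}
They are verified below, at every viscosity and resolution, for the spectrally truncated Navier--Stokes equations with a nondegenerate random force.

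\medskip\noindent\textbf{Result 1.} \emph{Under (A1)--(A3), for every odd $n$, the limit $G_n$ of $\av{|\delta\bu|^{n-1}\delta\bu\cdot\by}$ as $\tau\to\infty$ exists, and $\sqrt{\pi D\tau}\,\av{\dl^n}\to2G_n/(n+2)$. In particular,}
\begin{equation}
\av{\dl(\tau)^3}=-\frac25\,\frac{1}{\sqrt{\pi D\tau}}\int_0^\infty F(s)\,ds+o(\tau^{-1/2}).
\label{law1}
\end{equation}

Unless the integral vanishes, the asymmetry thus decays algebraically, however fast the velocity decorrelates. The minus sign shows that \emph{the first statement of (\ref{LNlaw}) is incompatible with $\int_0^\infty F<0$}. This can be understood as follows. If speed is gained slowly and lost abruptly, a fast particle has a long flight behind it and a short one ahead. A large final velocity is then better aligned with $\by$ than a large initial one.

The second law covers inertial time scales as well, and concerns explicit flows. In a $2\pi$-periodic box, let the velocity be $(\bv,\theta)$, with both the horizontal part $\bv$ and the vertical part $\theta$ independent of $x_3$, as in studies of anomalous dissipation \cite{BDL}. For $\bv$ we take the random sine flow \cite{pierre}: during the period $j\le t\le j+1$,
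\begin{equation}
\bv=A\chi(t-j)\sin(x_2+\varphi_j)\,\mathbf e_1+A\chi(t-j-\tfrac12)\sin(x_1+\varphi'_j)\,\mathbf e_2 .
\end{equation}
The pulse $\chi\ge0$ is smooth, has unit integral and is compactly supported in $(0,\frac12)$. The phases are independent and uniform. The vertical part is the zero-mean stationary solution of
\begin{equation}
\partial_t\theta+\bv\cdot\nabla\theta=\nu\nabla^2\theta+f,\qquad f=\sqrt{2\varepsilon}\,{\rm Re}\,(e^{ix_1}\dot\beta),
\label{theta}
\end{equation}
where the real and imaginary parts of $\beta$ are standard Brownian motions, independent of each other and of $\bv$. Since $\bv\cdot\nabla\bv=0$, the field $(\bv,\theta)$ solves the three-dimensional Navier--Stokes equations with zero pressure and force $(\partial_t\bv+\nu\bv,f)$. This force acts only at $|\bk|=1$ and injects the mean power $\varepsilon+O(\nu)$. A uniform random shift of the time origin and a uniform random rotation of the box make the ensemble stationary and HI. The rotation does not affect $\dl$ or $W$.

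Let $\Lambda(s,t)$ be the logarithm of the norm of the horizontal deformation matrix along the trajectory, between times $s$ and $t$. Its mean and variance grow as $\lambda(t-s)$ and $\varsigma^2(t-s)$, where $\lambda,\varsigma>0$ depend only on $A$. Define
\begin{equation}
T=\frac{\ln(1/\nu)}{2\lambda},\qquad \tau_c=\frac{\varsigma^2}{\lambda^2},\qquad U=\sqrt{2\varepsilon T}.
\end{equation}
The cascade time $T$ is the time needed to reach the viscous scale. Below, $\simeq$ means that the ratio of the two sides tends to one, and $x_+=\max(x,0)$.

\medskip\noindent\textbf{Result 2.} \emph{Fix $A$ larger than some absolute constant, and fix $\chi$, $\varepsilon>0$ and $0<\gamma<1$. As $\nu\to0$, one has $\av{|\bu|^2}\simeq U^2$. Uniformly for $T^{9/10}\le\tau\le T/\gamma$ with $|\tau-T|\ge\gamma T$,}
\begin{equation}
\av{\dl^2}\simeq4\varepsilon\min(\tau,T),\qquad
\av{\dl^3}\simeq6\sqrt{\frac2\pi}\;\varepsilon U\tau_c\,\Psi\Big(\frac\tau T\Big),
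\label{law2}
\end{equation}
\emph{where}
\begin{equation}
\Psi(x)=-\frac{x}{\sqrt{1-x/3}}\quad(x<1),\qquad
\Psi(x)=\frac{1-(2-x)_+^2}{2\sqrt{x-1/3}}\quad(x>1).
\end{equation}
\emph{In the part $\tau<T$ of this range, one also has}
\begin{equation}
F(\tau)\simeq-12\,\varepsilon^2\tau_c\,\tau,\qquad \av{W^3}\simeq-72\,\varepsilon^3\tau_c\,\tau\,(T-\tau).
\label{law3}
\end{equation}

The skewness is negative below the cascade time and positive above it. For $T^{9/10}\le\tau\ll T$, since $U^2\simeq3u_{\rm rms}^2$,
\begin{equation}
\av{\dl^3}\simeq-6\sqrt{\frac6\pi}\;\frac{\tau_c}{T}\;\varepsilon u_{\rm rms}\tau .
\label{linear}
\end{equation}
This has the form of the empirical law (\ref{LNlaw}). Its coefficient is set by the fluctuations of stretching, and decreases as the inverse logarithm of the Reynolds number.

These flows do carry a direct cascade. In the K\'arm\'an--Howarth equation \cite{frisch}, the viscous term $6\nu\,\partial_r\av{\delta u^{(E)}_\parallel(r)^2}$ is at most a constant times $\nu U\av{|\nabla\bu|^2}^{1/2}=O(\varepsilon\sqrt{\nu T})$. The forcing corrects (\ref{K41}) by a relative amount $O(r^2+\nu)$. Hence (\ref{K41}) holds for $\sqrt{\nu T}\ll r\ll1$. This is the argument of \cite{BCPW,BBPS}.

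\section{Analytical computations}

The letters $c,C$ denote positive constants. A quantity is called \emph{negligible} if it decays faster than any power of the large parameter, which is $\tau$ for Result~1 and $T$ for Result~2.

\subsection*{Derivation of Result 1}

Two variables $V,V'$ that depend on times $\le t$ and $\ge t+s$ have a covariance at most $C\alpha(s)^{1/2}\|V\|_4\|V'\|_4$, and this implies $\av{|\by|^4}=O(\tau^2)$ \cite{doukhan}. Set $m=\tau^{1/100}$. Averages over time intervals separated by $m$ then factorize up to negligible errors.

\paragraph{Small displacements.}
Since $\hat\by$ is singular at the origin, we first show that
\begin{equation}
P(|\by|\le r)\le C\,(r/\sqrt\tau)^3\qquad\text{for }r\ge\rho:=\tau^{3/10}.
\label{ball}
\end{equation}
Following Bernstein's method, cut $[0,\tau]$ into $M=\lfloor\tau^{2/5}\rfloor$ equal cells, each made of a block of length $l\simeq\rho^2$ and a gap of length $m$. Let $\by'$ and $\by''$ be the contributions of the blocks and of the gaps.

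In the expansion of $\av{|\by''|^8}$, the terms in which some gap occurs only once are negligible. Hence $P(|\by''|>r)\le Cm^8M^4r^{-8}$, which is below the right side of (\ref{ball}) for $r\ge\rho$.

The characteristic function of one block is $1-(D+o(1))l|\bk|^2+O(l^{3/2}|\bk|^3)$. That of $\by'$ is its $M$th power, up to a negligible error, and this power has modulus at most $e^{-c\tau|\bk|^2}$ for $|\bk|\le c/\rho$. Esseen's inequality in dimension $d$ \cite{esseen},
\begin{equation}
\sup_{\mathbf x}P(|\mathbf V-\mathbf x|\le r)\le Cr^d\int_{|\bk|\le1/r}|\av{e^{i\bk\cdot\mathbf V}}|\,d\bk ,
\label{ess}
\end{equation}
applied to $\by'$ with a large multiple of $r$, gives (\ref{ball}). The same estimates show that $\by/\sqrt{2D\tau}$ tends in law to a standard Gaussian vector $\mathbf N$.

\paragraph{Expansion at large $\tau$.}
Let $g(\by)$ be the tensor $\hat\by^{\otimes n}$, smoothly cut off so as to vanish for $|\by|\le\rho$ and be unchanged for $|\by|\ge2\rho$. Then $|\nabla g|\le C/|\by|$ and $|\nabla\nabla g|\le C/\rho^2$. By (\ref{ball}) and H\"older's inequality,
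\[
\av{\dl^n}=\av{\delta\bu^{\otimes n}\cdot g(\by)}+O(\tau^{-0.54}).
\]
Write $\by=\by_1+\by_2+\bz$. Here $\by_1$ comes from the times within $m$ of either end of $[0,\tau]$, $\bz$ comes from $[2m,\tau-2m]$, and $\by_2$ is the rest. Taylor's formula gives
\[
g(\by)=g(\bz+\by_2)+\by_1\cdot\nabla g(\bz)+O\big(\rho^{-2}|\by_1|(|\by_1|+|\by_2|)\big).
\]
The remainder contributes $O(m^2/\rho^2)=O(\tau^{-0.58})$. In the first term, $\bu(0)$, $g(\bz+\by_2)$ and $\bu(\tau)$ factorize. Odd moments of the difference of two independent vectors with the same law vanish, so this term is negligible. The second term factorizes too, and
\begin{equation}
\av{\dl^n}=\av{\delta\bu^{\otimes n}\otimes\by_1}\cdot\av{\nabla g(\bz)}+o(\tau^{-1/2}).
\label{fact}
\end{equation}

The average $\av{\delta\bu^{\otimes n}\otimes\bu(s)}$ decays faster than any power of $\min(s,\tau-s)$, and it converges as $\tau\to\infty$ at fixed $s$ or fixed $\tau-s$. The first factor in (\ref{fact}) therefore has a finite limit, which is unchanged if $\by_1$ is replaced by $\by$.

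The bound (\ref{ball}) applied to $\bz$ shows that $\sqrt\tau\,\nabla g(\bz)$ is bounded in mean square. The Gaussian limit and an integration by parts then give
\[
\sqrt{2D\tau}\,\av{\nabla g(\bz)}\to\av{|\mathbf N|}\,\av{\hat{\mathbf N}^{\otimes(n+1)}},\qquad\av{|\mathbf N|}=\sqrt{8/\pi}.
\]
The average of $(\mathbf a\cdot\mathbf e)^n(\mathbf b\cdot\mathbf e)$ over unit vectors $\mathbf e$ is $|\mathbf a|^{n-1}\mathbf a\cdot\mathbf b/(n+2)$. This proves the formula for general $n$.

To evaluate $G_3$, write $\bu_s=\bu(s)$ and expand
\begin{align*}
|\delta\bu|^2\delta\bu={}&|\bu_\tau|^2\bu_\tau-|\bu_0|^2\bu_0
+\big[|\bu_0|^2\bu_\tau+2(\bu_0\cdot\bu_\tau)\bu_0\big]\\
&-\big[|\bu_\tau|^2\bu_0+2(\bu_0\cdot\bu_\tau)\bu_\tau\big].
\end{align*}
The mean scalar product of each bracket with $\by$ tends to $15u_{\rm rms}^2D$, so the brackets cancel. By stationarity,
\[
G_3=\int_0^\infty\av{(|\bu_s|^2-|\bu_0|^2)\,\bu_0\cdot\bu_s}\,ds .
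\]
Finally, $2\bu_0\cdot\bu_s=|\bu_0|^2+|\bu_s|^2-|\delta\bu(s)|^2$ and $\av{|\bu_s|^4}=\av{|\bu_0|^4}$. Thus $G_3=-\int_0^\infty F$, which is (\ref{law1}).

\paragraph{Truncated Navier--Stokes equations.}
Keep the modes $0<|\bk|\le k_{\max}$ in a periodic cube. Let the force be Gaussian, white in time, homogeneous and of cubic symmetry, with positive (possibly tiny) variance on every retained solenoidal mode. The field $\tilde\bu$ seen from a particle obeys the same equations with the extra term $\tilde\bu(0)\cdot\nabla\tilde\bu$, which conserves energy. It is thus an elliptic diffusion for which every power of the energy is a Lyapunov function. Such a diffusion has a unique invariant law, with finite moments, and mixes exponentially \cite{MSH}. Uniqueness implies cubic symmetry, so (A1) and (A2) hold.

If $\mathcal L$ is the generator and $\mathcal L\psi=-\tilde u_1(0)$, then $2D$ is the variance per unit time of the martingale part of $\psi(\tilde\bu)$. By ellipticity this vanishes only if $\psi$ is constant, which the equation for $\psi$ excludes. This gives (A3).

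\subsection*{Derivation of Result 2}

A forced scalar in a smooth flow remembers its source for the time needed to stretch the diffusive scale to the size of the box. This picture is classical \cite{SS,BF,FGV}. The skewness comes from the fluctuations of that time, which are of order $\sqrt T$, so the picture has to be established with a smaller error.

We take $2\varepsilon=1$, a moment of order $n$ in $\theta$ being proportional to $(2\varepsilon)^{n/2}$. The horizontal position $\mathbf X(t)$ of the particle is, at each fixed time, uniform and independent of the flow. For random quantities, $O(\cdot)$ is a bound in every $L^q$ norm with $q<\infty$.

\paragraph{Stretching along the trajectory.}
The phases met by the particle are independent and uniform. The deformation matrices of successive periods are therefore independent copies of
\[
\mathsf M=\begin{pmatrix}1&0\\z'&1\end{pmatrix}\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad z=A\cos\varphi,\quad z'=A\cos\varphi' .
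\]
They are bounded, generate an unbounded semigroup and preserve no finite union of lines. The following facts then hold \cite{BL,BQ}. The exponent $\lambda$ is positive. The log-norm obeys a central limit theorem with variance $\varsigma^2>0$. For a unit vector $\mathbf e$, the quantity $\ln|\mathsf M_n\cdots\mathsf M_1\mathbf e|-n\lambda$ is a martingale with bounded increments, plus a bounded term. By Azuma's inequality, $[\Lambda(s,t)-\lambda(t-s)]/\sqrt{1+t-s}$ has uniformly Gaussian tails.

Set $h=T^{1/20}$. Outside an event of negligible probability, for all $s\le s'\le t$ in $[-T^2,T^2]$,
\begin{equation}
\begin{gathered}
|\Lambda(s,t)-\lambda(t-s)|\le h\sqrt{1+t-s},\\
0\le\Lambda(s,s')+\Lambda(s',t)-\Lambda(s,t)\le h .
\end{gathered}
\label{good}
\end{equation}
Only the last inequality needs an argument. Rounding times to period boundaries costs a constant, so write the deformation as $\mathsf B\mathsf M\mathsf B'$, where $\mathsf M$ belongs to the period containing $s'$. Then $\|\mathsf B\mathsf M\mathsf B'\|\ge\|\mathsf B\|\|\mathsf B'\|\,|\mathbf b\cdot\mathsf M\mathbf e|$, where $\mathbf b,\mathbf e$ are unit singular vectors independent of $\mathsf M$. The last factor is the modulus of a polynomial that is affine in each of $z,z'$ and has a coefficient of modulus at least $1/4$. Conditioning on one variable at a time shows that it is below $\delta$ with probability at most $C\delta^{1/4}$. A union bound concludes.

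The fluctuation of the memory time will be the stationary process
\begin{equation}
\xi(t)=T-\Lambda(t-T,t)/\lambda .
\end{equation}
For $0\le t-s\le T$, (\ref{good}) gives $\lambda[\xi(t)-\xi(s)]=\Lambda(s-T,t-T)-\Lambda(s,t)+O(h)$. The two terms involve disjoint time intervals, and so are independent up to bounded errors. The same is true of $\xi(s)$ and $\xi(t)$ when $t-s>T$. For $0\le s\le t\le\tau$ it follows that $\xi=O(\sqrt T)$, $\xi(t)-\xi(s)=O(\sqrt\tau)$ and
\begin{equation}
\av{\xi^2}\simeq\tau_cT,\qquad\av{[\xi(t)-\xi(s)]^2}=2\tau_c\min(t-s,T)+o(\tau).
\label{xi}
\end{equation}

\paragraph{Mixing.}
Let $\phi_{s,t}$ solve (\ref{theta}) without force, starting from $e^{ix_1}$ at time $s$, so that
\begin{equation}
\theta(\mathbf x,t)={\rm Re}\int_{-\infty}^t\phi_{s,t}(\mathbf x)\,d\beta(s).
\label{duh}
\end{equation}
One has $|\phi_{s,t}|\le1$ and $\av{|\phi_{s,t}|^2}\le e^{-2\nu(t-s)}$. Moreover $\phi_{s,t}(\mathbf x)=\mathbb E\,e^{iZ_1(s)}$, where $\mathbf Z$ is the backward trajectory from $(\mathbf x,t)$ perturbed by a Brownian motion $\sqrt{2\nu}\,\mathbf B$, and $\mathbb E$ averages over $\mathbf B$.

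Let $t'\ge s$ be a period boundary. For any fixed probability law $p$ on the torus, we claim that
\begin{equation}
\Big\langle\Big|\int\phi_{s,t'}\,dp\Big|^2\Big\rangle\le\iint\min\Big(1,\;C\,\frac{4^{-(t'-s)}+e^{-c/\nu}}{|\mathbf x-\mathbf x'|^{1/4}}\Big)\,dp(\mathbf x)\,dp(\mathbf x').
\label{mix}
\end{equation}
Exponential mixing by the sine flow is known \cite{BCG,CIS}. We prove the form needed here from the closed equation for the mean spectrum (cf.\ \cite{HV}).

By Jensen's inequality, it suffices to bound the two-point correlation of the field $e^{iZ_1(s)}$ when the same $\mathbf B$ is used at all points. Given $\mathbf B$, each pulse acts as a translation composed with a sine shear. The shear has a uniform phase and an amplitude $\tilde A=A|\int\chi e^{i\sqrt{2\nu}B}dt|\le A$, where $B$ is the cross-stream component of $\mathbf B$. One has $P(\tilde A<A/2)\le Ce^{-c/\nu}$.

Expand the shear in Bessel functions and average over its phase. The mean spectrum is then the law of a Markov chain $\bk$ on $\mathbb Z^2\setminus\{0\}$, and by homogeneity the correlation at separation $\br\in[-\pi,\pi]^2$ is $\av{e^{i\bk\cdot\br}}$. If $\kappa_n$ is the component of $\bk$ updated by the $n$th pulse, then $\kappa_{n+1}=\kappa_{n-1}+j$ with probability $J_j(\tilde A\kappa_n)^2$. The jump has the characteristic function $J_0(2\tilde A\kappa_n\sin(r/2))$, whose modulus is at most $C|\tilde A\kappa_nr|^{-1/2}$ for $|r|\le\pi$. By (\ref{ess}), conditionally on the past,
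\[
P(|\kappa_{n+1}|\le L)\le C\,\big(L/|\tilde A\kappa_n|\big)^{1/2}\qquad(L\ge1).
\]
Put $w(\kappa)=|\kappa|^{-1/4}$ and $w(0)=2$. If $\kappa_n\ne0$ and $\tilde A\ge A/2$, summing over dyadic $L$ bounds the conditional mean of $w(\kappa_{n+1})$ by $CA^{-1/4}w(\kappa_n)$. For large $A$ this is at most $w(\kappa_n)/2$. If $\kappa_n=0$, then $\kappa_{n+1}=\kappa_{n-1}\neq0$ and again $w(\kappa_{n+1})\le w(\kappa_n)/2$. Hence
\[
\av{w(\kappa_n)}\le C(2^{-n}+e^{-c/\nu}).
\]

The last pulse, the $n$th say, updates $k_1$. If $|r_1|\ge|r_2|/(2A)$, averaging over its jump bounds $|\av{e^{i\bk\cdot\br}}|$ by $C|\br|^{-1/4}\av{w(\kappa_{n-1})}+Ce^{-c/\nu}$. Otherwise, write $J_0(x)$ as the mean of $e^{ix\cos\varphi}$. The last jump then amounts to replacing $r_2$ by $r_2+2\tilde A\sin(r_1/2)\cos\varphi$, which stays at a distance at least $|r_2|/2$ from $2\pi\mathbb Z$. Averaging over the previous jump gives the same bound with $\kappa_{n-2}$. There are two pulses per period, so (\ref{mix}) follows.

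\paragraph{Memory of a particle.}
We now show that, uniformly for $0\le t\le\tau$,
\begin{equation}
\int_{-\infty}^t\Big|\phi_{s,t}(\mathbf X(t))-e^{iX_1(s)}\,\mathbf 1_{s>t-T-\xi(t)}\Big|\,ds=O(T^{2/5}).
\label{memory}
\end{equation}
Put $\ell(s)=\sqrt\nu\,e^{\Lambda(s,t)}$. Let $s_*$ be the first period boundary, going back from $t$, at which $\ell\ge e^{-T^{1/3}}$. On $[s_*,t]$ one has $\ell\le Ce^{-T^{1/3}}$. On the event (\ref{good}), since $\sqrt\nu=e^{-\lambda T}$,
\[
\big|\ln\ell(t-T-\xi(t)-x)-\lambda x\big|\le Ch\sqrt{1+|\xi(t)|+|x|},\qquad|\xi(t)|\le Ch\sqrt T .
\]
Because $h^{3/2}T^{1/4}\ll T^{1/3}$, the time $s_*$ lies within $CT^{1/3}$ of $t-T-\xi(t)$.

Consider first $s\ge s_*$. Start $\mathbf Z$ from $\mathbf X(t)$, set $\br=\mathbf Z-\mathbf X$, and let $\br_0$ be the Gaussian solution of the linearized equation for $\br$. A unimodular $2\times2$ matrix has the same norm as its inverse. By (\ref{good}), the linear propagator from $s'$ back to $s$ thus has norm at most $e^h\ell(s)/\ell(s')$. Duhamel's formula gives
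\[
|\br(s)-\br_0(s)|\le Ce^h\,\ell(s)\int_s^t\frac{|\br(s')|^2}{\ell(s')}\,ds' .
\]
Up to a negligible probability $|\mathbf B|\le T$ on $[s_*,t]$, and an integration by parts then gives $|\br_0|\le e^{2h}\ell$. Since $Te^{7h-T^{1/3}}\to0$, a continuity argument yields
\begin{equation}
|\br|\le2e^{2h}\ell,\qquad|\br-\br_0|\le e^{-2h}\ell\qquad\text{on }[s_*,t].
\label{lin}
\end{equation}
Thus $\phi_{s,t}(\mathbf X(t))-e^{iX_1(s)}$ is negligible for $s\ge s_*$.

Consider next $t-T^2\le s\le s_*-T^{2/5}$. The noise received during $[t-1,t]$ gives $\br_0(s_*)$ a standard deviation at least $c\ell(s_*)$ in some direction. By (\ref{lin}), two copies of $\mathbf Z(s_*)$ with independent noises are at least $e^{-h}\ell(s_*)\ge e^{-2T^{1/3}}$ apart, up to a negligible probability. Given $\mathbf X(t)$, the time $s_*$ and the law $p$ of $\mathbf Z(s_*)$ depend only on the phases after $s_*$. Since $\phi_{s,t}(\mathbf X(t))=\int\phi_{s,s_*}dp$, the bound (\ref{mix}) applies conditionally, and the contribution of these $s$ is negligible.

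For $s<t-T^2$, use (\ref{mix}) at a period boundary in $[t-2,t-1]$. The field $\bv$ vanishes near that time, so $p$ has a density at most $C/\nu$. Therefore
\[
\av{|\phi_{s,t}|^2}\le\min\big(C\nu^{-1}(4^{-(t-s)}+e^{-c/\nu}),\;e^{-2\nu(t-s)}\big).
\]
Any fixed positive power of this bound has a negligible integral over $s<t-T^2$. The times not yet treated occupy a length at most $CT^{2/5}$, and $|\phi|\le1$. This proves (\ref{memory}).

\paragraph{Moments of the increment.}
Given $\bv$ and $\mathbf X$, the vertical velocity $\Theta(t)=\theta(\mathbf X(t),t)$ is a centred Gaussian process. By (\ref{duh}) and (\ref{memory}), its covariance is the length of the overlap of two memory intervals, up to $O(T^{2/5})$. On the event (\ref{good}) one has $|\xi(t)-\xi(s)|\le Ch\sqrt{1+t-s}$, so $t-\xi(t)$ is nondecreasing up to $Ch^2$. The conditional covariance is therefore
\begin{equation}
\mathcal C(s,t)=\big(T+\xi(t)-(t-s)\big)_++O(T^{2/5}),\qquad0\le s\le t\le\tau .
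\label{cov}
\end{equation}
In particular $\av{|\bu|^2}\simeq T$, since $\bv$ is bounded.

Let $\sigma^2$ and $\Sigma^2$ be the conditional variances of $\delta\Theta=\Theta(\tau)-\Theta(0)$ and $Y=\int_0^\tau\Theta\,ds$, and let $K$ be their conditional covariance. Write $\tau_1=\min(\tau,T)$ and $\tau_2=\max(\tau,T)$. From (\ref{cov}),
\begin{equation}
\begin{aligned}
\sigma^2&=2\tau_1+\xi(0)\mp\xi(\tau)+O(T^{2/5}),\\
K&=\int_0^{\tau_1}[\xi(\tau)-\xi(s)]\,ds+O(\tau T^{2/5}),\\
\Sigma^2&=\tau_1^2\,(\tau_2-\tau_1/3)\,\big(1+O(T^{-1/2})\big),
\end{aligned}
\label{three}
\end{equation}
with the upper sign for $\tau<T$. Put $\mu=K/\Sigma$. Since $|\mu|\le\sigma$, the negligible event on which $\Sigma$ is below half its typical value can be discarded, and $\mu=O(1)$.

Conditionally, $Y=\Sigma N$ and $\delta\Theta=\mu N+\sqrt{\sigma^2-\mu^2}\,N'$, with independent standard Gaussians $N,N'$. Hence
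\begin{equation}
\av{\delta\Theta^3\,{\rm sgn}\,Y}=\sqrt{2/\pi}\;\av{3\mu\sigma^2-\mu^3}.
\label{gauss}
\end{equation}
Also $\sqrt{2/\pi}\,\av\mu=\av{\delta\Theta\,{\rm sgn}\,Y}$. This is the mean derivative of the stationary process $|\int_t^{t+\tau}\Theta\,ds|$, so $\av\mu=0$ \emph{exactly}. The constant $2\tau_1$ may thus be removed from $\sigma^2$ in (\ref{gauss}) before any approximation is made.

By (\ref{xi}) and stationarity,
\[
\Big\langle[\xi(0)\mp\xi(\tau)]\int_0^{\tau_1}[\xi(\tau)-\xi(s)]\,ds\Big\rangle\simeq
\begin{cases}-\tau_c\tau^2,&\tau<T,\\[2pt]
\frac12\tau_c\,[T^2-(2T-\tau)_+^2],&\tau>T.\end{cases}
\]
The errors in (\ref{three}) have relative size $T^{2/5}/\sqrt\tau\le T^{-1/20}$. Therefore
\begin{equation}
\av{\delta\Theta^3\,{\rm sgn}\,Y}\simeq3\sqrt{2/\pi}\;\tau_c\sqrt T\,\Psi(\tau/T).
\label{main}
\end{equation}
The modulus of this quantity is at least $cT^{2/5}$, which justifies dropping $\av{\mu^3}$.

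It remains to include the horizontal motion. The horizontal displacement $\by_h$ is a sum of independent, centred and bounded steps, so $\zeta=|\by_h|/\Sigma=O((\tau T)^{-1/2})$. One has
\[
\dl=b\,\delta\Theta+b',\qquad b=\frac{N}{\sqrt{N^2+\zeta^2}},\qquad|b'|\le C\min\big(1,(\zeta/|N|)^{9/10}\big),
\]
and $|N|\,|b^3-{\rm sgn}\,N|\le3\zeta$. Average first over $N'$, then over $N$. The conditional means of $\dl^3$ and $\delta\Theta^3{\rm sgn}\,Y$ are found to differ by at most
\[
C|\mu|\sigma^2\zeta+C(1+\sigma^2)\zeta^{9/10}=O(T^{1/10}),
\]
which is small compared with (\ref{main}). Likewise $\av{\dl^2}\simeq\av{\sigma^2}\simeq2\tau_1$. Restoring $\varepsilon$ gives (\ref{law2}).

\paragraph{Energy increments.}
Let $\tau<T$ and $\Delta=\xi(\tau)-\xi(0)$. The vertical part of $W$ is $W_\theta=\bar\Theta\,\delta\Theta$, where $\bar\Theta=\frac12[\Theta(0)+\Theta(\tau)]$. Its conditional mean is $d=\Delta/2+O(T^{2/5})$, and $\av d=0$ exactly. If $\bar\sigma^2$ is the conditional variance of $\bar\Theta$, then (\ref{cov}) gives
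\[
\sigma^2\bar\sigma^2=\tau(2T-\tau)-(T-\tau)\Delta+\tau[\xi(0)+\xi(\tau)]+O(T^{7/5}).
\]
Using Wick's formula, (\ref{xi}) and $\av{\Delta[\xi(0)+\xi(\tau)]}=0$, one finds
\begin{align*}
\av{W_\theta\,\delta\Theta^2}&=3\av{d\,\sigma^2}\simeq-3\tau_c\tau,\\
\av{W_\theta^3}&=\av{9d\,\sigma^2\bar\sigma^2+6d^3}\simeq-9\tau_c\tau(T-\tau).
\end{align*}
The horizontal part of $W$ is bounded and has zero mean, so it correlates only with the fluctuations of the conditional moments. The terms involving $\bv$ thus add $O(\sqrt\tau)$ to $F$ and $O(T\sqrt\tau)$ to $\av{W^3}$. Restoring $\varepsilon$ gives (\ref{law3}).

\section{Conclusion}

Two laws have been derived for the third-order moment of the longitudinal Lagrangian increment. The first fixes its large-time behaviour, with a universal coefficient, in any flow satisfying (A1)--(A3). The second derives the negative skewness, the linear scaling and the flight-crash asymmetry from the Navier--Stokes equations, for a forcing whose statistics is time reversible. Strong stretching shortens the memory of a particle, which both lowers its energy and enlarges its velocity increment. The same flows show that the 4/5 law implies neither a negative Lagrangian skewness at all time scales nor a universal coefficient in (\ref{linear}).

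The solvable flows differ from ordinary turbulence. They have no pressure fluctuations, each realization keeps a preferred axis, and $\varepsilon/U^3$ vanishes logarithmically. For ordinary turbulence the sign of $\int F$ is not proved here. There is an indication that it is negative: under isotropy, a cumulant expansion gives $\av{W^3}=3RF$ plus a sixth-order cumulant, and the measured $\av{W^3}$ is negative \cite{xu}. If so, (\ref{law1}) requires the skewness measured in \cite{LN} to change sign at larger $\tau$. Since $F$ and $D$ can be obtained from the same trajectories as $\dl$, this can be tested without any adjustable parameter.

\end{document}
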